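\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\usepackage{cleveref}

\newcommand{\old}{\mathsf{old}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Last}{\mathit{Last}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\lout}{\mathsf{lout}}
\newcommand{\rin}{\mathsf{rin}}
\newcommand{\rout}{\mathsf{rout}}
\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Right}{\mathsf{Right}}
\newcommand{\strip}{\mathit{Strip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Fast Loop-Free Route Updates Are\\ Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We settle the approximability of \emph{round-minimal loop-free network
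updates}. Given an old and a new route through $n$ switches, the task is to
update all switches in as few asynchronous rounds as possible, such that no
forwarding loop can arise at any time (strong loop freedom). We show that, for
every $\eps>0$, it is NP-hard to distinguish instances which need at most
\emph{eight} rounds from instances which need more than $n^{1-\eps}$ rounds.
As $n-1$ rounds always suffice, the exponent is optimal. The best previous
hardness factor was $3/2$, and it required routing trees instead of routes.
We also classify every fixed number $k$ of rounds: the problem is
(i)~solvable in linear time for $k\le 3$, and (ii)~NP-complete for $k\ge 4$.
Unless $\mathrm{P}=\mathrm{NP}$, the first statement refutes the published
claim that three rounds are NP-hard for routes.
\end{abstract}

\section{Introduction}

Software-defined networks are operated by a controller which installs
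forwarding rules in the switches. Routes change frequently, e.g., to balance
load, to prepare maintenance, or to enforce a new security
policy~\cite{survey}. As update commands take effect after unpredictable
delays, packets may meet a mixture of old and new rules and get caught in a
forwarding loop. A standard remedy is to proceed in \emph{rounds}: the
controller contacts a set of switches which can be updated in any order, and
waits for all acknowledgments before contacting the next
set~\cite{MW13,LMS15}. The number of rounds then governs the duration of the
update.

Updating one switch per round, from the destination backwards, is always
safe, and some instances admit essentially nothing better. Others can be
updated in a handful of rounds. Since round minimization was introduced by
Ludwig, Marcinkowski and Schmid~\cite{LMS15}, it has remained open whether a
near-optimal schedule can be computed efficiently. To our knowledge, no
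non-trivial guarantee was known, and not even a $2$-approximation was
excluded.

This paper answers the question negatively. Unless $\mathrm P=\mathrm{NP}$, no
polynomial-time algorithm finds a schedule with $n^{1-\eps}$ rounds, even if
it is promised that eight rounds suffice (\cref{thm:main}). This holds in the
most restricted standard setting, where both policies are simple paths, and
hence also for routing trees. In addition, we locate the point at which the
exact problem becomes hard. Three-round schedules can be found in linear time
(\cref{thm:three}), while every fixed number $k\ge4$ of rounds is NP-complete
(\cref{thm:four}).

\runin{Illustrative Example.}
To see what makes an update slow, consider the old route
$s\,v_1\cdots v_L\,d$ and the new route $s\,v_L\cdots v_1\,d$. Here, $v_i$
must be updated strictly before $v_{i+1}$, as otherwise the two switches may
point to each other. The direction of the traffic is therefore reversed one
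switch at a time, which takes $L$ rounds. Now replace each $v_i$ by a
\emph{cell} of four switches, which the old route visits in the order
$p_i\,q_i\,q_i'\,p_i'$ and the new route in the order
$q_i\,p_i\,p_i'\,q_i'$. This instance takes only four rounds for every $L$:
we update $s$ and all $p_i$, then all $q_i'$, then all $p_i'$, and finally
all $q_i$. After the second round the network contains two disjoint lanes,
\[
 p_1\,p_1'\,p_2\,p_2'\cdots p_L\,p_L'\,d
 \qquad\text{and}\qquad
 q_L\,q_L'\cdots q_2\,q_2'\,q_1\,q_1'\,d,
\]
which run in opposite directions. All cells can hence hand their traffic from
one lane to the other simultaneously.

We show that two such lanes are \emph{necessary} for a fast update of a long
row of cells. We then design cells in which it is NP-hard to decide whether
the lanes exist, but in which any pair of lanes yields an eight-round
schedule.

\runin{Related work.}
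Consistent updates based on packet tags are due to Reitblatt et
al.~\cite{Reitblatt12}, and Mahajan and Wattenhofer~\cite{MW13} proposed
loop-free updates without tags; see \cite{survey} for an overview. Amiri et
al.~\cite{greedy} show that maximizing the number of switches updated in a
\emph{single} round is NP-hard, and R\"acke et al.~\cite{RSV24} compute
round-minimal schedules by integer programming.

Our model is the one of Ludwig et al.~\cite{LMS15} and of the journal version
by Foerster et al.~\cite{FLMS18}. They show that two rounds are easy to
decide, that $\Omega(n)$ rounds can be necessary, and that $O(\log n)$ rounds
suffice under a relaxed notion which only forbids loops reachable from the
source. We use their classification of switches into those which may go first
and those which may go last, as well as their view of a three-round schedule
as a selection of edges for the middle round. Both papers state that deciding
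the existence of a three-round schedule is NP-complete, which would exclude
approximation factors below $4/3$. Contrary to this statement, we observe
that the edge selection is a reachability game, which is solved by the
classical attractor computation~\cite{GTW02}. The claimed hardness therefore
cannot hold unless $\mathrm P=\mathrm{NP}$. We have not tried to locate the
faulty step of that reduction, and none of our proofs relies on it.

The strongest previous lower bound is due to Foerster~\cite{Foerster26}. He
considers the more general setting of routing \emph{trees}, proves that two
rounds are already NP-hard there, and thereby excludes factors below $3/2$.
His result is not affected by \cref{thm:three}, which is specific to routes.

Finally, our main reduction starts from the two disjoint paths problem of
Fortune, Hopcroft and Wyllie~\cite{FHW80}. The analysis of our ladder gadget,
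which follows one path forwards and the other one backwards, is in the spirit
of their switch gadget.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
We write $[a;b]$ for the set of integers from $a$ to $b$. All graphs are
directed, and all paths and cycles are simple.

\runin{Instances.}
An \emph{instance} $I=(\pi_\old,\pi_\new)$ consists of two paths through the
same set $V$ of $n$ vertices, both leading from a source $s$ to a destination
$d$. As usual, switches lying on only one route are omitted. Every vertex
$v\ne d$ has an \emph{old edge} to its successor $\old(v)$ on $\pi_\old$ and
a \emph{new edge} to its successor $\new(v)$ on $\pi_\new$. We allow
$\old(v)=\new(v)$; such a vertex could be contracted without affecting any
loop.

\runin{Schedules.}
In a \emph{configuration} $X\subseteq V\setminus\{d\}$, the vertices of $X$
use their new edge and all others use their old edge. It is \emph{loop-free}
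if these edges form no cycle, in which case every vertex has a unique
\emph{route} to $d$. A \emph{$k$-round schedule} is a map
$\tau\colon V\setminus\{d\}\to[1;k]$, where rounds may be empty. It is
\emph{safe} if, for every $t\in[1;k]$, every configuration $X$ with
\[
 \{v\mid\tau(v)<t\}\ \subseteq\ X\ \subseteq\ \{v\mid \tau(v)\le t\}
\]
is loop-free. This is the \emph{strong loop freedom} of~\cite{LMS15}. We
write $\opt(I)$ for the least $k$ which admits a safe schedule.

\runin{Round Graphs.}
The \emph{round graph} $G_t$ collects all edges which may be in use during
round $t$, i.e., the old edges of all $v$ with $\tau(v)\ge t$ and the new
edges of all $v$ with $\tau(v)\le t$. We further define
\begin{align*}
 \First&=\{v\ne d\mid \new(v)\text{ comes after }v\text{ on }\pi_\old\},\\
 \Last&=\{v\ne d\mid \old(v)\text{ comes after }v\text{ on }\pi_\new\}.
\end{align*}
The following facts are standard (cf.~\cite{LMS15}) and are reproved in
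Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
Let $\tau$ be a $k$-round schedule for an instance $I$.
\begin{enumerate}
\item[(i)] $\tau$ is safe if and only if $G_1,\dots,G_k$ are acyclic.
\item[(ii)] $G_1$ is acyclic if and only if $\tau^{-1}(1)\subseteq\First$,
and $G_k$ is acyclic if and only if $\tau^{-1}(k)\subseteq\Last$.
\item[(iii)] If $\old(u)=v$ and $\new(v)=u$, then these two edges lie in a
common round graph if and only if $\tau(v)\le\tau(u)$. In particular,
$\tau(u)<\tau(v)$ if $\tau$ is safe.
\item[(iv)] $\opt(I)\le n-1$.
\end{enumerate}
\end{lemma}

\runin{Disjoint Paths.}
Given a graph $D$ and four distinct \emph{terminals} $s_1,t_1,s_2,t_2$, a
\emph{linkage} is a pair of vertex-disjoint paths from $s_1$ to $t_1$ and
from $s_2$ to $t_2$.

\begin{proposition}[\cite{FHW80}]\label{prop:fhw}
Deciding whether $D$ has a linkage is NP-complete.
\end{proposition}

We call $D$ \emph{normalized} if all in- and out-degrees are at most two,
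each $s_i$ has one outgoing and no incoming edge, and each $t_i$ has one
incoming and no outgoing edge. \Cref{prop:fhw} also holds for normalized
graphs: we attach four fresh terminals by single edges, and then lead the
incoming and outgoing edges of every other vertex through a binary in-tree
and a binary out-tree rooted at that vertex.

\section{Schedules with a Fixed Number of Rounds}\label{sec:fixed}

The goal of this section is to decide, for a fixed $k$, whether
$\opt(I)\le k$. By \cref{lem:basic}~(ii), the first and the last round
constrain each vertex separately, which settles $k\le2$. We show that one
additional round can still be handled efficiently (\cref{sec:three}), whereas
two cannot (\cref{sec:four}). The proofs are given in
Appendix~\ref{app:fixed}.

\subsection{Three Rounds}\label{sec:three}

For $k=3$ it remains to make $G_2$ acyclic. A vertex contributes only its new
edge to $G_2$ if it is updated in round~1, only its old edge if it is updated
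in round~3, and both edges otherwise. Intuitively, this is a game in which
the scheduler picks an edge wherever $\First$ and $\Last$ allow it to, an
adversary picks the edge everywhere else, and every play has to reach $d$.
\Cref{alg:three} computes the attractor of $d$ in this game.

\begin{algorithm}[t]
\caption{$\textsc{ThreeRounds}(I)$}\label{alg:three}
\begin{algorithmic}[1]
\Require An instance $I$
\Ensure A safe three-round schedule, or \textsc{No} if none exists
\State $W\gets\{d\}$
\While{some $v\notin W$ satisfies one of the three conditions below}
  \If{$v\in\First$ and $\new(v)\in W$} $\tau(v)\gets1$
  \ElsIf{$v\in\Last$ and $\old(v)\in W$} $\tau(v)\gets3$
  \ElsIf{$\old(v)\in W$ and $\new(v)\in W$} $\tau(v)\gets2$
  \EndIf
  \State $W\gets W\cup\{v\}$
\EndWhile
\State \Return $\tau$ if $W=V$, and \textsc{No} otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:three}
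Given an instance $I$, \cref{alg:three} returns a safe three-round schedule
if and only if $\opt(I)\le3$. Moreover, it runs in time $O(n)$.
\end{theorem}

\subsection{Four or More Rounds}\label{sec:four}

For $k\ge4$, the graphs $G_2$ and $G_{k-1}$ give two different games which
have to be won by the same choices. We use the first one to keep a truth
assignment consistent, and the second one to check the clauses.

Let $\varphi$ be a CNF formula in which every variable occurs exactly twice
positively and once negatively, and let $h=k-3\ge1$. We create one vertex for
every \emph{occurrence} of a literal, and specify the two routes piecewise by
\emph{segments}. A variable with positive occurrences $p,p'$ and negative
occurrence $q$ gets the segments
\begin{align*}
\text{old:}&\quad u\,p\,u'\,q\,c\,v_1\cdots v_h\,p'\,c'\,v_1'\cdots v_h',\\
\text{new:}&\quad v_h\cdots v_1\,c\,u \quad\text{and}\quad
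                  v_h'\cdots v_1'\,c'\,u'.
\end{align*}
A clause with occurrences $\ell_1,\dots,\ell_z$ gets the segments
\begin{align*}
\text{new:}&\quad f_1\,\ell_1\,f_2\,\ell_2\cdots f_z\,\ell_z\,g\,w_1\cdots w_h,\\
\text{old:}&\quad w_h\cdots w_1\,g\,f_1 \quad\text{and the single vertices }
                  f_2,\dots,f_z.
\end{align*}
All vertices other than occurrences are private to their gadget. Hence, every
vertex lies on exactly one old and one new segment. We list the old segments
as $S_1,\dots,S_m$ with those of the variables first, and the new segments as
$S'_1,\dots,S'_{m'}$ with those of the clauses first. Using fresh
\emph{helpers} $\alpha_j$ and $\beta_j$, we define $I_k(\varphi)$ by
\begin{align*}
\pi_\old&= s\;\beta_1\cdots\beta_{m'}\;\alpha_0\;
           S_1\,\alpha_1\cdots S_m\,\alpha_m\;\beta_0\;d,\\
\pi_\new&= s\;\alpha_1\cdots\alpha_m\;\beta_0\;
           S'_1\,\beta_1\cdots S'_{m'}\,\beta_{m'}\;\alpha_0\;d.
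\end{align*}
Intuitively, an occurrence is selected to satisfy its clause by updating it
in round~$k$. The chain $w_h\cdots w_1$ delays $g$ so much that $G_{k-1}$ has
a cycle unless some occurrence of the clause is selected. Dually, the chains
of a variable force $c$ and $c'$ into round~2, so that $G_2$ has a cycle if
opposite occurrences are selected.

\begin{theorem}\label{thm:four}
Given $k\ge4$, the formula $\varphi$ is satisfiable if and only if
$\opt(I_k(\varphi))\le k$. Consequently, deciding whether $\opt(I)\le k$ is
NP-complete for every fixed $k\ge4$.
\end{theorem}

\section{From Disjoint Paths to Update Rounds}\label{sec:strips}

We now turn the example from the introduction into a reduction with a large
gap. We first relate the number of rounds of a row of cells to disjoint paths
in a single cell (\cref{sec:cells}). We then encode an arbitrary linkage
problem in a cell (\cref{sec:ladders}), and show that this cell can be
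updated quickly whenever a linkage exists (\cref{sec:eight}). The proofs are
given in Appendix~\ref{app:strips}.

\subsection{Cells and Strips}\label{sec:cells}

A \emph{cell} is a finite set $C$ with two orderings. Its \emph{old line}
starts at a vertex $\lin$ and ends at a vertex $\rout$, and its \emph{new
line} starts at a vertex $\rin$ and ends at a vertex $\lout$. Consecutive
vertices on these lines are joined by old and new edges, respectively. A
\emph{crossing} of $C$ is a pair of vertex-disjoint paths, one from $\lin$ to
$\rout$ and one from $\rin$ to $\lout$. Both paths may use edges of both
kinds.

The instance $\strip(C,L)$ consists of $s$, $d$, and copies $C_1,\dots,C_L$
of $C$. Its old route traverses the old lines of $C_1,\dots,C_L$, and its new
route traverses the new lines of $C_L,\dots,C_1$. Thus, neighboring cells are
joined by exactly one edge in each direction.

Initially, all cells send their traffic to the right, and finally all of them
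send it to the left. Without a crossing, the border between these two
behaviors advances by at most two cells per round.

\begin{lemma}\label{lem:slow}
If $C$ has no crossing, then $\opt(\strip(C,L))\ge(L+1)/2$.
\end{lemma}

For upper bounds we let all cells follow the same schedule
$\tau\colon C\to[1;k]$. To reason about a single cell, we add two sinks and
set $\old(\rout)=\Right$ and $\new(\lout)=\Left$. We denote the resulting
round graphs by $H_1,\dots,H_k$.

\begin{lemma}\label{lem:lift}
Suppose that every $H_t$ is acyclic, and has no path from $\lin$ to $\Left$
or no path from $\rin$ to $\Right$. Then $\opt(\strip(C,L))\le k$ for
all~$L$.
\end{lemma}

\subsection{Ladders}\label{sec:ladders}

Let $D$ be a normalized graph. To turn $D$ into a cell, we have to extend it
to the union of two Hamiltonian paths without creating a new linkage.

\runin{The Core.}
We replace every edge $e$ of $D$ by a path with three edges, and color these
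edges \emph{old} or \emph{new} such that
\begin{enumerate}
\item[(a)] edges leaving the same vertex have different colors, and so do
edges entering the same vertex,
\item[(b)] the edge entering $t_1$ is new and the edge entering $t_2$ is old,
and
\item[(c)] the second and third edge replacing each $e$ have different colors.
\end{enumerate}
This is possible as (a) and (b) only concern first and third edges, which can
be colored separately at each vertex of $D$. We call the result the
\emph{core} $K$. By~(c), one of the two inner vertices on $e$ is left by an
old edge of $K$ and the other one by a new edge. We denote the former by
$x_e$ and the latter by $y_e$.

The core has no monochromatic cycle. Its vertices are therefore partitioned
into maximal old paths $S_1,\dots,S_m$, and also into maximal new paths
$S'_1,\dots,S'_{m'}$, where single vertices count as paths. By~(b), we can
choose the numbering such that $S_m=t_1$ and $S'_{m'}=t_2$. One of the old
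paths starts at $s_2$ and one of the new paths starts at $s_1$. In
particular, $m,m'\ge2$.

\runin{The Cell.}
We add a \emph{left ladder} with vertices $a_j,b_j$ for $j\in[1;m]$, and a
\emph{right ladder} with vertices $a'_j,b'_j$ for $j\in[1;m']$. We extend
four of the paths above as follows:
\begin{itemize}
\item the old path starting at $s_2$ is prefixed by $a'_1\cdots a'_{m'}$, and
$S_m$ becomes $t_1\,b'_{m'}\cdots b'_1$;
\item the new path starting at $s_1$ is prefixed by $a_1\cdots a_m$, and
$S'_{m'}$ becomes $t_2\,b_m\cdots b_1$.
\end{itemize}
With these extended paths, the cell $C(D)$ is given by
\begin{align*}
\text{old line:}&\quad a_1\,b_1\,S_1\;a_2\,b_2\,S_2\cdots a_m\,b_m\,S_m,\\
\text{new line:}&\quad a'_1\,b'_1\,S'_1\;a'_2\,b'_2\,S'_2\cdots
                       a'_{m'}\,b'_{m'}\,S'_{m'}.
\end{align*}
Each line contains every vertex exactly once, and we have $\lin=a_1$,
$\lout=b_1$, $\rin=a'_1$, and $\rout=b'_1$. The size of $C(D)$ is linear in
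the size of $D$, and the only edges between two core vertices are those
of~$K$.

The left ladder has two rails, $a_1\cdots a_m\,s_1$ and
$t_2\,b_m\cdots b_1$, which consist of new edges. Its rungs are the old edges
$(a_j,b_j)$. The old line gets from one old path to the next only via a rung,
and a path which takes a rung blocks the other path of the crossing. The same
holds for the right ladder, which gives the following result.

\begin{lemma}\label{lem:ladder}
The cell $C(D)$ has a crossing if and only if $D$ has a linkage.
\end{lemma}

\subsection{An Eight-Round Schedule}\label{sec:eight}

Suppose that $D$ has a linkage, and let $P_0$ and $Q_0$ be the corresponding
paths in $K$ from $s_1$ to $t_1$ and from $s_2$ to $t_2$. They extend to the
crossing
\begin{equation}\label{eq:PQ}
 P=a_1\cdots a_m\;P_0\;b'_{m'}\cdots b'_1,\qquad
 Q=a'_1\cdots a'_{m'}\;Q_0\;b_m\cdots b_1 .
\end{equation}
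We call a vertex or an edge of $D$ \emph{unused} if it is not part of the
linkage. A core vertex on $P$ or $Q$ is called \emph{old-going} or
\emph{new-going}, according to the color of the edge by which its path leaves
it. In particular, $t_1$ is old-going and $t_2$ is new-going.

\begin{table}[t]
\centering
\caption{The schedule for $C(D)$. Unused vertices of $D$ are updated in round
4 or~5, arbitrarily. The right half is the mirror image of the left half.}
\label{tab:schedule}
\begin{tabular}{|c|l||c|l|}
\hline
round & vertices & round & vertices\\ \hline
1 & $a_1,\dots,a_{m-1}$ & 8 & $a'_1,\dots,a'_{m'-1}$\\
2 & $b_1,\dots,b_{m-1}$, new-going vertices &
7 & $b'_1,\dots,b'_{m'-1}$, old-going vertices\\
3 & $a_m$ & 6 & $a'_{m'}$\\
4 & $b_m$, all $x_e$ with $e$ unused &
5 & $b'_{m'}$, all $y_e$ with $e$ unused\\ \hline
\end{tabular}
\end{table}

The schedule is shown in \cref{tab:schedule}. Round~1 opens a bypass
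$a_1\cdots a_m\,b_m\,t_1$ around the core. This bypass is no threat to
\cref{lem:ladder}, as it occupies the vertex $b_m$ of~$Q$. While the bypass
carries the traffic, round~2 installs $P_0$ and $Q_0$. Round~3 moves the
traffic to $P$, which frees $b_m$, and round~4 completes $Q$. The last four
rounds perform the mirrored steps in reverse order.

\begin{lemma}\label{lem:fast}
If $D$ has a linkage, then $\opt(\strip(C(D),L))\le8$ for all $L$.
\end{lemma}

\section{Hardness of Approximation}\label{sec:main}

The bound in \cref{lem:fast} does not depend on the length of the strip,
while the bound in \cref{lem:slow} grows linearly with it. This yields our
main result.

\begin{theorem}\label{thm:main}
For every fixed $\eps\in(0,1)$, it is NP-hard to distinguish instances $I$
with $\opt(I)\le8$ from instances with $\opt(I)>8n^{1-\eps}$, where $n$ is
the number of vertices of $I$.
\end{theorem}

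\begin{proof}
Given a normalized graph $D$, let $N=|C(D)|$, where we may assume $N>16$. Let
$L=N^{\lceil2/\eps\rceil}$ and $I=\strip(C(D),L)$. This instance has $n=NL+2$
vertices and is computable in polynomial time. If $D$ has a linkage, then
$\opt(I)\le8$ by \cref{lem:fast}. Otherwise, \cref{lem:ladder,lem:slow}
together with $n^{\eps}\ge N^2$ give
\[
 \opt(I)\ \ge\ \frac{L+1}{2}\ \ge\ \frac{n}{2N}\ \ge\ \frac N2\,n^{1-\eps}
 \ >\ 8n^{1-\eps}.
\]
The claim follows from \cref{prop:fhw}.\qed
\end{proof}

In destination-based routing~\cite{MW13,Foerster26}, the two policies are
spanning trees directed towards $d$, and safety is defined in the same way.
As paths are special trees, we obtain the following corollary.

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, there is no $\eps>0$ for which the minimum
number of strongly loop-free rounds can be approximated within $n^{1-\eps}$
in polynomial time, neither for routes nor for routing trees. The exponent is
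optimal, as updating one vertex per round achieves a factor of at most $n-1$.
\end{corollary}

\begin{remark}
By \cref{thm:three}, the constant $8$ in \cref{thm:main} cannot be lowered to
$3$ unless $\mathrm P=\mathrm{NP}$. We do not know the smallest constant
between $4$ and $8$ for which the theorem holds. We also note that the
theorem is specific to strong loop freedom, since $O(\log n)$ rounds always
suffice for routes under the relaxed notion~\cite{LMS15}.
\end{remark}

\appendix

\section{Round Graphs}\label{app:basic}

Here, we prove \cref{lem:basic}.

\begin{proof}
(i) Every configuration of round $t$ is a subgraph of $G_t$. Conversely, a
cycle of $G_t$ uses at most one outgoing edge of each vertex, and is hence
contained in a configuration of round $t$.

(ii) The graph $G_1$ consists of the Hamiltonian path $\pi_\old$ and the new
edges of $\tau^{-1}(1)$. It is acyclic exactly if all these edges point
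forwards along $\pi_\old$. The statement for $G_k$ is symmetric.

(iii) Both edges lie in $G_t$ exactly if $\tau(v)\le t\le\tau(u)$, and
together they form a cycle.

(iv) Update one vertex per round, going backwards along $\pi_\new$. In each
round graph, the vertices updated earlier form a path to $d$ which no edge
leaves. The only other new edge enters this path. Hence, a cycle would
consist of old edges only, which is impossible.\qed
\end{proof}

\section{Schedules with a Fixed Number of Rounds}\label{app:fixed}

\subsection{Proof of \cref{thm:three}}

\begin{proof}
Suppose that the algorithm returns $\tau$. Then $G_1$ and $G_3$ are acyclic
by \cref{lem:basic}~(ii). Every edge of $G_2$ leads to a vertex which entered
$W$ earlier than its tail. Hence, $G_2$ is acyclic as well, and $\tau$ is
safe.

Conversely, let $\tau^*$ be a safe three-round schedule, and suppose that the
algorithm stops with $W\ne V$. As the graph $G_2$ of $\tau^*$ is acyclic,
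there is a vertex $v\notin W$ all of whose successors in $G_2$ lie in $W$. If
$\tau^*(v)=1$, then $v\in\First$ and $\new(v)\in W$. If $\tau^*(v)=3$, then
$v\in\Last$ and $\old(v)\in W$. If $\tau^*(v)=2$, then both $\old(v)$ and
$\new(v)$ lie in $W$. In each case, $v$ satisfies one of the three
conditions, which contradicts termination.

\paragraph{Complexity analysis:}
The sets $\First$ and $\Last$ are obtained by numbering the vertices along
both routes. When a vertex enters $W$, only its at most two predecessors need
to be examined again. The total time is therefore $O(n)$.\qed
\end{proof}

\subsection{Proof of \cref{thm:four}}

\begin{proof}
Membership in NP follows from \cref{lem:basic}~(i). Satisfiability is NP-hard
for the formulas of \cref{sec:four} by the standard argument
of~\cite{Tovey84}: we give every occurrence its own variable, link the copies
of each original variable by a cycle of implications, and negate every
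variable which then occurs twice negatively. It remains to prove the
equivalence.

We first read off the following facts from the two routes.
\begin{itemize}
\item[(F1)] The vertices $u,u',c,v_1,\dots,v_h$ and $w_h$ are not in
$\First$. Indeed, the new edges of $u$, $u'$, and $w_h$ lead to helpers
$\beta_j$ with $j\ge1$, which precede all segments on $\pi_\old$. The other
new edges point backwards within an old segment.
\item[(F2)] The vertices $f_1,\dots,f_z$, $v_h'$, and $v_h$ are not in
$\Last$. Indeed, the old edges of $f_i$ and $v'_h$ lead to helpers $\alpha_j$
with $j\ge1$, which precede all segments on $\pi_\new$. Further,
$\old(v_h)=p'$ lies on a clause segment, which precedes $v_h$ on $\pi_\new$.
\item[(F3)] Every occurrence $\ell$ is in $\First\cap\Last$. Indeed,
$\new(\ell)$ is a private vertex of a clause and $\old(\ell)$ is a private
vertex of a variable, so the claim follows from the order of the segments.
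\item[(F4)] The vertex $s$ and all $\alpha_j$ are in $\First$, and all
$\beta_j$ are in $\Last$.
\end{itemize}

\paragraph{From a schedule to an assignment:}
Let $\tau$ be a safe $k$-round schedule. By (F2) and \cref{lem:basic}, we
have $\tau(c)<\tau(v_1)<\dots<\tau(v_h)\le k-1$. As $h=k-3$, this gives
$\tau(c)\le2$, and in the same way $\tau(c')\le2$. Together with (F1), we see
that $G_2$ contains the new edges of $c,c'$ and the old edges of
$u,u',c,v_1,\dots,v_h$. As $G_2$ contains neither of the cycles
\[
 u\,p\,u'\,q\,c\,u \qquad\text{and}\qquad
 u'\,q\,c\,v_1\cdots v_h\,p'\,c'\,u',
\]
one of $p,q$ and one of $q,p'$ is updated in round~1.

Similarly, (F1) gives $2\le\tau(w_h)<\dots<\tau(w_1)<\tau(g)$, and hence
$\tau(g)\ge k-1$. By (F2), the graph $G_{k-1}$ thus contains the old edge of
$g$ and the new edges of all $f_i$. As it does not contain the cycle
$f_1\,\ell_1\cdots f_z\,\ell_z\,g\,f_1$, some $\ell_i$ is updated in
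round~$k$.

Therefore, every clause has an occurrence in round $k$, and no two opposite
occurrences of a variable are both in round $k$. Making all these occurrences
true satisfies $\varphi$.

\paragraph{From an assignment to a schedule:}
Given a satisfying assignment, we update true occurrences in round $k$ and
false occurrences in round~1. We further update $s$ and all $\alpha_j$ in
round~1, all $\beta_j$ in round~$k$, and set
\begin{align*}
 \tau(u)=\tau(u')=\tau(c)=\tau(c')&=2, & \tau(v_i)=\tau(v_i')&=2+i,\\
 \tau(f_i)=\tau(g)&=k-1, & \tau(w_i)&=k-1-i.
\end{align*}
The graphs $G_1$ and $G_k$ are acyclic by (F3) and (F4). Now let
$t\in[2;k-1]$. In $G_t$, the helpers form the two paths
$\alpha_1\cdots\alpha_m\,\beta_0\,d$ and
$\beta_1\cdots\beta_{m'}\,\alpha_0\,d$, which no edge leaves. Hence, no cycle
contains a helper. By \cref{lem:basic}~(iii), $G_t$ also never contains both
edges between two neighbors on one of the \emph{chains} $c\,v_1\cdots v_h$,
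$c'\,v'_1\cdots v'_h$, and $g\,w_1\cdots w_h$.

First, let $t\le k-2$. Then $g$ and all $f_i$ only have their old edges,
which lead to $f_1$ or to a helper. The edges of the $w_i$ stay on their
chain or lead to a helper. So no cycle contains a private vertex of a clause.
The only edge of a false occurrence leads to such a vertex, and hence no
cycle contains a false occurrence either. Any cycle thus lies within the old
segment of one variable. Along this segment, old edges advance by one
position and new edges point backwards. A cycle must therefore contain a new
edge together with \emph{all} old edges spanned by it. This is excluded above
for chain edges. For the new edge of $c$ it requires $p$ and $q$ to be true,
and for that of $c'$ it requires $q$ and $p'$ to be true. Both are
impossible.

Finally, let $t=k-1\ge3$. Then $u,u',c,c'$ only have their new edges, which
lead to $u$, $u'$, or a helper. So these vertices lie on no cycle, and
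neither do the true occurrences, whose only edges lead to them. The vertices
$v_1,\dots,v_h$ lie on no cycle, because their chain has no cycle and no edge
of $G_t$ enters this set. The same holds for $v'_1,\dots,v'_h$. Any cycle
thus lies within the new segment of one clause. By the same argument as
before, it must contain the old edge $(g,f_1)$ and all new edges spanned by
it. Then all occurrences of the clause are false, which is a contradiction.

Hence, all round graphs are acyclic and the schedule is safe.\qed
\end{proof}

\section{From Disjoint Paths to Update Rounds}\label{app:strips}

\subsection{Proof of \cref{lem:slow}}

\begin{proof}
We write $\lin_i$ and $\rin_i$ for the copies of $\lin$ and $\rin$ in $C_i$.
The only edge from $C_i$ to $C_{i+1}$ enters $\lin_{i+1}$, and the only edge
from $C_{i+1}$ to $C_i$ enters $\rin_i$. In a loop-free configuration, the
route from a vertex of a cell reaches $d$ either by the old edge leaving
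$C_L$ or by the new edge leaving $C_1$. We say that it \emph{ends right} or
\emph{ends left}, respectively.

We first claim that a route from $\lin_i$ which ends right passes through
$C_i,\dots,C_L$ in this order, following a path from $\lin$ to $\rout$ in
each of them. Otherwise, let $C_j$ be the first cell which it leaves by the
new edge of $\lout$. The route has then already visited $\lin_j$. If $j=1$,
it ends left. If $j>1$, it has to visit $\lin_j$ a second time in order to
end right. Both are impossible. Symmetrically, a route from $\rin_i$ which
ends left passes through $C_i,\dots,C_1$ in this order, following a path from
$\rin$ to $\lout$ in each of them.

Now fix a safe $k$-round schedule $\tau$. For $t\in[0;k]$, consider the
loop-free configuration $X_t=\{v\mid\tau(v)\le t\}$ and define
\begin{align*}
\lambda_t&=\min\{i\mid\text{the route from }\lin_i\text{ in }X_t
                       \text{ ends right}\},\\
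\mu_t&=\max\{i\mid\text{the route from }\rin_i\text{ in }X_t
                       \text{ ends left}\},
\end{align*}
where $\min\emptyset=L+1$ and $\max\emptyset=0$. Then $\lambda_0=1$ and
$\mu_k=L$. We show that
\begin{equation}\label{eq:front}
 \lambda_t\le\mu_t+2\qquad\text{and}\qquad\mu_t\le\lambda_{t-1}
 \qquad\text{for all }t\in[1;k].
\end{equation}
The first inequality is trivial if $\lambda_t\le2$. Otherwise, the route from
$\lin_{\lambda_t-1}$ ends left. It therefore visits $\rin_{\lambda_t-2}$,
which gives $\mu_t\ge\lambda_t-2$.

For the second inequality, let $i=\lambda_{t-1}$ and suppose that
$\mu_t\ge i+1$. Let $R$ be the route from $\lin_i$ in $X_{t-1}$, and let $R'$
be the route from $\rin_{\mu_t}$ in $X_t$. By the claim, $R$ passes through
$C_i$ and then $C_{i+1}$, while $R'$ passes through $C_{i+1}$ and then $C_i$.
As $C$ has no crossing, $R$ and $R'$ share a vertex $u\in C_i$ and a vertex
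$v\in C_{i+1}$. So $R$ leads from $u$ to $v$, and $R'$ leads from $v$ to $u$.
Since both routes lie in $G_t$, this graph has a cycle, which is a
contradiction.

From \eqref{eq:front} we get $\mu_1\le1$ and $\mu_{t+1}\le\mu_t+2$. Hence,
$L=\mu_k\le2k-1$.\qed
\end{proof}

\subsection{Proof of \cref{lem:lift}}

\begin{proof}
We apply $\tau$ to every cell and update $s$ in round~1. A cycle of $G_t$
contains neither $s$ nor $d$. It does not lie within a single cell, as $H_t$
is acyclic. So it meets at least two cells. It enters the rightmost of them
at $\lin$ and leaves it by the new edge of $\lout$, which gives a path from
$\lin$ to $\Left$ in $H_t$. Likewise, the leftmost of them gives a path from
$\rin$ to $\Right$ in $H_t$. This contradicts the assumption.\qed
\end{proof}

\subsection{Proof of \cref{lem:ladder}}

\begin{proof}
A linkage gives the crossing \eqref{eq:PQ}. Conversely, let $(P,Q)$ be any
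crossing, where $P$ leads from $a_1$ to $b'_1$ and $Q$ leads from $a'_1$ to
$b_1$. We set $a_{m+1}=s_1$ and $b_{m+1}=t_2$. For $j\in[1;m]$, the only
successors of $a_j$ in the cell are $b_j$ and $a_{j+1}$, and the only
predecessors of $b_j$ are $a_j$ and $b_{j+1}$.

We show by induction on $j\in[1;m+1]$ that $P$ begins with $a_1\cdots a_j$
and that $Q$ ends with $b_j\cdots b_1$. This is clear for $j=1$, so suppose
that it holds for some $j\le m$. The path $P$ does not end at $a_j$, and it
cannot continue to $b_j$, which lies on $Q$. So it continues to $a_{j+1}$.
The path $Q$ does not start at $b_j$, and it cannot come from $a_j$, which
lies on $P$. So it comes from $b_{j+1}$.

Hence, $P$ begins with $a_1\cdots a_m\,s_1$ and $Q$ ends with
$t_2\,b_m\cdots b_1$. The same argument for the right ladder shows that $Q$
begins with $a'_1\cdots a'_{m'}\,s_2$ and that $P$ ends with
$t_1\,b'_{m'}\cdots b'_1$. This accounts for all ladder vertices. The part of
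$P$ from $s_1$ to $t_1$ and the part of $Q$ from $s_2$ to $t_2$ therefore lie
in $K$. As $K$ is a subdivision of $D$, they give a linkage of $D$.\qed
\end{proof}

\subsection{Proof of \cref{lem:fast}}

\begin{proof}
We verify the assumption of \cref{lem:lift} for the schedule in
\cref{tab:schedule}. More precisely, we show for $t\in[1;4]$ that $H_t$ is
acyclic and has no path from $a_1$ to $\Left$. This suffices by symmetry.
Indeed, suppose that we exchange old and new, left and right, primed and
unprimed symbols, $(s_1,t_1)$ and $(s_2,t_2)$, $x_e$ and $y_e$, and the
rounds $t$ and $9-t$. Then we obtain a cell and a schedule of the same form,
and $H_t$ turns into $H_{9-t}$. So for $t\in[5;8]$, the graph $H_t$ is
acyclic and has no path from $a'_1$ to $\Right$.

We first note that \emph{no $H_t$ has a cycle within the core}. Such a cycle
would be a cycle of $K$, and would thus consist of completely traversed edges
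of $D$. It cannot traverse an unused edge $e$, because the old edge of $x_e$
is present only for $t\le4$, and the new edge of $y_e$ only for $t\ge5$. The
remaining edges form the two disjoint paths $P_0$ and $Q_0$, which contain no
cycle.

\paragraph{Round 1:}
The only new edges are $(a_j,a_{j+1})$ for $j<m$. They point forwards along
the old line, so $H_1$ is acyclic. The edge to $\Left$ is absent.

\paragraph{Round 2:}
The graph $H_2$ contains the path
\[
 B=a_1\cdots a_m\,b_m\,t_1\,b'_{m'}\cdots b'_1\,\Right .
\]
No other edge leaves a vertex of $B$, since $a_1,\dots,a_{m-1}$ are updated
in round~1 and all further vertices of $B$ after round~2. Hence, no cycle
meets $B$, and $\Left$ is not reachable from $a_1$.

The remaining ladder vertices form the set
$Y=\{b_1,\dots,b_{m-1},a'_1,\dots,a'_{m'}\}$. We claim that no edge of $H_2$
enters $Y$ from outside. The edges $(a_j,b_j)$ for $j<m$ have already
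disappeared, and $(b_m,b_{m-1})$ has not yet appeared. The old edge into
$a'_1$ comes from some $b_j$ with $j<m$. The only other candidates are the
new edges into $a'_2,\dots,a'_{m'}$, which come from the last vertices of
$S'_1,\dots,S'_{m'-1}$. These are core vertices different from $t_2$ which
have no outgoing new edge in $K$. So they are not new-going, and are updated
after round~2. This proves the claim. Within $Y$, all edges of $H_2$ respect
the order $b_{m-1},\dots,b_1,a'_1,\dots,a'_{m'}$. Hence, no cycle meets $Y$.
A cycle would thus lie within the core, which we have excluded.

\paragraph{Rounds 3 and 4:}
We extend $P$ by $\Right$ and $Q$ by $\Left$. In both rounds, every vertex of
$P\cup Q$ other than $a_m$, $b_m$, and the sinks has exactly one outgoing
edge, namely the one along its path. Indeed, the vertices whose path edge is
new have been updated in round~1 or~2, and those whose path edge is old are
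updated in round~5 or later. The edges of $a_m$ and $b_m$ lead to $s_1$,
$b_m$, $t_1$, or $b_{m-1}$. So no edge leaves $P\cup Q$. As $P\cup Q$
contains all ladder vertices, every cycle lies within the core or within
$P\cup Q$. It therefore suffices to consider $P\cup Q$.

In $H_3$, the vertex $a_m$ has edges to $s_1$ and $b_m$, and $b_m$ only has
its edge to $t_1$. So $P$ gets the forward detour $a_m\,b_m\,t_1$, the first
part of $Q$ runs into this detour, and the last part
$b_{m-1}\cdots b_1\,\Left$ of $Q$ is cut off. There is no cycle, and $\Left$
is not reachable from $a_1$.

In $H_4$, the only edge on $P\cup Q$ besides those of the two paths is
$(b_m,t_1)$, which leads from $Q$ to $P$. Again there is no cycle, and only
the vertices of $P$ are reachable from $a_1$.\qed
\end{proof}

\end{document}
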